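# Canonical forms and classification of weakly nonlocal Poisson brackets with dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly nonlocal Poisson brackets of arbitrary order whose leading term is of hydrodynamic type with a nondegenerate metric. We find their Casimirs, the Hamiltonians of their structure flows, their symplectic structure and their canonical form. We then classify them up to Miura transformations: a bracket with $m$ structure flows corresponds to $m$ commuting Hamiltonians of the constant bracket. The correspondence is a reciprocal transformation of the times of the structure flows. All series are formal in the dispersion parameter.

## Introduction

Dubrovin and Novikov [2] showed that a nondegenerate local bracket of hydrodynamic type is given by a flat metric. Mokhov and Ferapontov [3] added one nonlocal term and obtained metrics of constant curvature (MF-brackets). Ferapontov [4] allowed $m$ such terms and obtained submanifolds of codimension $m$ with flat normal connection (F-brackets).

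Maltsev and Novikov [1] placed these examples in the class of weakly nonlocal brackets, which also contains the higher brackets of KdV and NLS. Their main results concern F-brackets in $N$ fields. Such a bracket has a canonical form and exactly $N$ Casimirs, its structure flows are Hamiltonian, and its inverse is weakly nonlocal. The proof rests on the Gauss–Codazzi equations and applies only to the first order.

Brackets of soliton theory contain higher derivatives. In the local case these can be removed by a formal Miura transformation, as shown by Getzler [5], Degiovanni, Magri and Sciacca [6], and Dubrovin and Zhang [7]. Liu and Zhang [8] extended this Darboux theorem to the tails $u_x\partial^{-1}Z+Z\partial^{-1}u_x$, allowing also reciprocal changes of $x$. Pencils with such tails are treated in [9]. For general tails, the behaviour of F-brackets under changes of $x$ was recently found in [10]. To our knowledge, neither the theorems of [1] nor a classification have been obtained for dispersive brackets with a general tail.

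The present work has two parts.

**Part I** (Sections 1–3) proves the results of [1] listed above for every weakly nonlocal bracket with a nondegenerate hydrodynamic limit (Theorem 1). Both the local part and the structure flows may have any order.

**Part II** (Sections 4–5) classifies these brackets (Theorem 2). It follows that the local systems Hamiltonian in them are reciprocal transforms of systems Hamiltonian in a constant bracket (Theorem 3). In contrast with the local case, there are infinitely many functional moduli (Theorem 4).

Several ingredients come from earlier work. Reciprocal transformations mixing several times were applied to hydrodynamic brackets by Ferapontov and Pavlov [11]. In degree zero, our correspondence is the construction of submanifolds with flat normal bundle from functions with commuting Hessians, due to Ferapontov [12] and to Dajczer, Florit and Tojeiro [13]. Dirac restriction by differential constraints is developed in [14]. The function spaces of Section 1 appear also in [10].

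Our results are local near the boundary value of the fields and formal in the dispersion. Infinite series cannot be avoided: already the Lenard–Magri bracket has no Casimir with a finite differential polynomial density.

## 1. Weakly nonlocal brackets with a hydrodynamic limit

Let $U\subset\mathbb R^N$ be a ball with centre $y$ and coordinates $u^i$. We may shrink it by an amount that depends only on leading terms.

Give $u^i_{(k)}=\partial^ku^i$ the degree $k$. Let $\mathcal A$ be the algebra of series $a=\sum_{d\ge0}a^{(d)}$, where $a^{(d)}$ is a differential polynomial of degree $d$ with coefficients in $C^\infty(U)$. We write $a(y)$ for $a^{(0)}(y)$. Differential operators are series of the same kind, with $\deg\partial=1$. Such an operator is invertible if its part of degree zero is.

The linearization of $a$ is denoted by $D_a$, so that $\delta a/\delta u=D_a^*1$. A **Miura transformation** is a change $u\mapsto u+(\text{terms of positive degree})$.

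The phase space $\mathcal P$ consists of the smooth maps $u:\mathbb R\to U$ equal to $y$ outside a compact set. To evaluate series on it, put
$$\partial=\varepsilon\,\frac d{dx},\qquad \int f=\varepsilon^{-1}\!\int f\,dx,\qquad \partial^{-1}=\frac12\int_{-\infty}^x-\frac12\int_x^{+\infty},\qquad \langle f_1,f_2\rangle=\int f_1^\top f_2 .$$
Functions on the line are formal Laurent series in $\varepsilon$, and every condition on them is meant for each coefficient. Variations $v$ have compact support, and $A'[v]$ is the derivative of $A$ along $v$.

A function is **tame** if it is constant near each of $\pm\infty$. It is **balanced** if, in addition, the two constants are opposite. A differential operator of degree $\ge1$ maps tame functions to functions with compact support.

Let $\Lambda$ be the module of forms $\lambda=\sum\lambda_{ik}\,\delta u^i_{(k)}$, completed in degree, where $\delta$ is the de Rham differential. Define a differential operator $\omega_\lambda$ by $\langle v_1,\omega_\lambda v_2\rangle=\int\iota_{v_2}\iota_{v_1}\delta\lambda$. We use the exactness of the variational complex on a ball [7, 15] in the following form.

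- The kernel of $\partial$ in $\mathcal A$ is $\mathbb R$. If $a(y)=0$ and $\delta a/\delta u=0$, then $a\in\partial\mathcal A$.
- A covector $\xi\in\mathcal A^N$ with $D_\xi=D_\xi^*$ is a variational derivative.
- The Lie derivative $\mathrm{Lie}_\partial$ is injective on $\Lambda$. Its image consists of the forms with $\int\iota_v\lambda=0$ for all $v$.
- Every closed local 2-form is some $\omega_\lambda$. Moreover, $\omega_\lambda=0$ exactly when $\lambda\in\delta\mathcal A+\mathrm{Lie}_\partial\Lambda$.

**Definition 1.** A *bracket* is a pair $(J,S)$ with
$$J=L+S\,e\,\partial^{-1}S^\top \tag{1.1}$$
and the following properties.

1. $L$ is a skew-adjoint differential operator of degree $\ge1$. Its part of degree one is $g(u)\partial+b_k(u)u^k_x$, with $\det g\ne0$.
2. $e$ is a constant symmetric nondegenerate $m\times m$ matrix. The columns $S_1,\dots,S_m\in\mathcal A^N$ of $S$ have degree $\ge1$.
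3. The Jacobi identity $\sum_{\rm cyc}\langle\xi_1,J'[J\xi_3]\xi_2\rangle=0$ holds for covectors with compact support.
4. The *structure flows* $u_{t^a}=S_a$ commute and preserve $J$.

Condition 4 is part of the definition in [1] as well. We do not need the $S_a$ to be linearly independent. If they are, $J$ determines them up to a linear change preserving $e$.

The terms of degree one in $(J,S)$ form an F-bracket, the **hydrodynamic limit**. For example, the $k$-th KdV bracket has limit metric $(4u)^k$, so it is covered whenever $y\ne0$.

## 2. The Jacobi identity and the linear problem

**Lemma 1.** *Let $\mathcal L$ be a skew-adjoint matrix differential operator of degree $\ge1$. Suppose that its part of degree one is $G(u)\partial+\dots$ with $G$ invertible, and put $G_y=G(y)$. Let $f$ have compact support.*

*(a) The equation $\mathcal L\Xi=f$ has exactly one tame solution with a given value $\Xi(-\infty)$. For tame $\Xi_1,\Xi_2$,*
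$$\langle\Xi_1,\mathcal L\Xi_2\rangle+\langle\Xi_2,\mathcal L\Xi_1\rangle=\big[\Xi_1^\top G_y\Xi_2\big]_{-\infty}^{+\infty}. \tag{2.1}$$

*(b) Suppose that a square matrix $\Psi$ over $\mathcal A$ satisfies $\mathcal L\Psi=0$ and $\Psi(y)=1$. Then the equation has exactly one balanced solution $\mathcal L^{-1}f$, and*
$$\mathcal L^{-1}=\Psi G_y^{-1}\partial^{-1}\Psi^\top+\mathcal K, \tag{2.2}$$
*where $\mathcal K$ is a skew-adjoint differential operator.*

*Proof.* (a) At each order in $\varepsilon$ we solve a first order linear ODE whose right side has compact support. In the integration by parts, only the coefficient of $\partial$ at $u=y$ gives a boundary term, and this coefficient is $G_y$.

(b) We have $\mathcal L\circ\Psi=\mathcal M\partial$. The degree zero part of $\mathcal M$ is $G\Psi^{(0)}$, so $\mathcal M$ is invertible. Write $\mathcal M^{-1}=A+\partial\mathcal K_1$ with a matrix function $A$. The tame solutions are
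$$\Xi=\Psi(\partial^{-1}Af+\mathcal K_1f+c),\qquad c=\text{const},$$
and $\Xi$ is balanced only for $c=0$. Formula (2.1), applied to $\Psi$ and $\Xi$, gives $\int\Psi^\top f=G_y\int Af$. Hence $A=G_y^{-1}\Psi^\top$. The boundary term in (2.1) vanishes on balanced functions, so $\mathcal L^{-1}$ and $\mathcal K=\Psi\mathcal K_1$ are skew. ∎

**Lemma 2.** *Let $J$ satisfy conditions 1 and 2. Let $\Omega$ be a skew operator that takes variations to balanced covectors, with $J\Omega=1$. Then $\Omega J=1$ on balanced covectors, so each of $J,\Omega$ determines the other. For balanced $\xi_i$ and $v_i=J\xi_i$,*
$$\sum_{\rm cyc}\langle v_1,\Omega'[v_3]v_2\rangle=\sum_{\rm cyc}\langle\xi_1,J'[v_3]\xi_2\rangle. \tag{2.3}$$

*Proof.* By (2.1), $J$ is skew on balanced covectors. Hence $\langle v,\Omega J\xi\rangle=-\langle\Omega v,J\xi\rangle=\langle v,\xi\rangle$. To get (2.3), differentiate $\Omega J\xi_2=\xi_2$ along $v_3$ and pair with $v_1$. ∎

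Now let $(J,S)$ be a bracket, and put
$$\mathcal L=\begin{pmatrix}L&Se\\-eS^\top&e\,\partial\end{pmatrix},\qquad G=\mathrm{diag}(g,e).$$
Call $\Xi=(\xi,\alpha)$ **admissible** if it is tame and $\partial\alpha=S^\top\xi$. This means that $\mathcal L\Xi=(v,0)$ for some variation $v$. By Lemma 1(a), every $v$ occurs. For three admissible vectors put
$$\mathcal T(\Xi_1,\Xi_2,\Xi_3)=\sum_{\rm cyc}\langle\Xi_1,\mathcal L'[v_3]\,\Xi_2\rangle .$$
This form is trilinear and alternating. If $\alpha_i=\partial^{-1}S^\top\xi_i$, it equals the right side of (2.3).

**Lemma 3.** *The form $\mathcal T$ vanishes identically.*

*Proof.* We work modulo an arbitrary power of $\varepsilon$ and first reduce to compactly supported $\xi_i$.

Choose an interval $I$ outside which $u=y$ and all $\Xi_i$ are locally constant. Let $\chi$ have compact support and equal 1 near $I$. The vector $\Delta=((1-\chi)\xi_3,0)$ is admissible, and its variation $v_\Delta$ is supported outside $I$.

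In $\mathcal T(\Xi_1,\Xi_2,\Delta)$, the terms with $\mathcal L'[v_1]$ and $\mathcal L'[v_2]$ vanish, because $v_1,v_2$ are supported in $I$. In the remaining term, $\Xi_1$ and $\Xi_2$ are locally constant, so only the coefficient of $\partial^0$ in $\mathcal L$ contributes. That coefficient has positive degree. Its linearization at $u=y$ therefore sends $v_\Delta$ to a total derivative, and this term vanishes too.

So we may replace $\xi_3$ by $\chi\xi_3$. After enlarging $I$, we do the same with $\xi_1$ and $\xi_2$.

Each argument is now a sum of a vector $(\xi,\partial^{-1}S^\top\xi)$ and a constant vector $(0,c)$, whose variation is $Z=Sec$. There are four cases.

- With no constant argument, $\mathcal T$ is the expression in the Jacobi identity.
- With one, it is $\langle\xi_1,(J'[Z]-D_ZJ-JD_Z^*)\xi_2\rangle$, the Lie derivative of $J$ along $Z$.
- With two, it is $\langle\xi_1,D_{Z_2}Z_3-D_{Z_3}Z_2\rangle$.
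- With three, it is zero, since the block $e\,\partial$ does not depend on $u$.

The first three expressions vanish by conditions 3 and 4. ∎

**Lemma 4.** *There is a matrix $\Psi$ over $\mathcal A$ with $\mathcal L\Psi=0$ and $\Psi(y)=1$. In each of its columns $(\xi,\alpha)$, the covector $\xi$ is a variational derivative.*

*Proof.* For $u\in\mathcal P$, let $\Psi$ be the tame solution with $\Psi(-\infty)=1$. By (2.1), $\Psi(+\infty)$ preserves $G_y$ and so is invertible. The columns of $\Psi$ are admissible, with zero variation.

Apply Lemma 3 to two columns and an arbitrary third vector. This gives $\int\Psi^\top\mathcal L'[v]\Psi=0$ for all $v$. Since $\mathcal L\,\Psi'[v]=-\mathcal L'[v]\Psi$, formula (2.1) gives
$$\Psi(+\infty)^\top G_y\,\Psi'[v](+\infty)=0 .$$
Thus $\Psi(+\infty)$ does not depend on $u$. Taking $u\equiv y$, we find $\Psi(+\infty)=1$.

Write $\Psi=\sum\varepsilon^d\Psi_d$. The equation for $\Psi_0$ is parallel transport for a connection on $U$. Its holonomy is trivial, so $\Psi_0$ is a function of $u(x)$.

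Suppose that $\Psi_0,\dots,\Psi_{d-1}$ are differential polynomials of degrees $0,\dots,d-1$. The next equation reads $(\Psi_0^{-1}\Psi_d)_x=R$, where $R$ is a differential polynomial of degree $d+1$. Its integral vanishes on all of $\mathcal P$. Hence $R$ is a total derivative, and $\Psi_d$ is a differential polynomial of degree $d$. This proves the first statement.

Finally, apply Lemma 3 to a column $\Xi=(\xi,\alpha)$ and two admissible vectors. The derivatives $\Xi'[v_i]$ have compact support, so
$$0=\langle\Xi_1,\mathcal L\,\Xi'[v_2]\rangle-\langle\Xi_2,\mathcal L\,\Xi'[v_1]\rangle=-\langle v_1,D_\xi v_2\rangle+\langle v_2,D_\xi v_1\rangle .$$
Therefore $D_\xi=D_\xi^*$. ∎

## 3. Canonical forms and Casimirs

**Theorem 1.** *Let $(J,S)$ be a bracket, and put $\eta=g(y)$ and $P=\eta\,\partial$. There exist $n\in\mathcal A^N$ and $h\in\mathcal A^m$ with*
$$n(y)=0,\quad h(y)=0,\quad \frac{\partial n^{(0)}}{\partial u}(y)=1,\quad \frac{\partial h^{(0)}}{\partial u}(y)=0 \tag{3.1}$$
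*and with the following properties.*

*I) The integrals $\int n^\nu$ form a basis of the local Casimirs on $\mathcal P$. The functionals $H_a=\int h_a$ generate the structure flows: $J\,\delta H_a/\delta u=S_a$.*

*II) The symplectic structure is weakly nonlocal:*
$$J^{-1}=D_n^*\,\eta^{-1}\partial^{-1}D_n+D_h^*\,e\,\partial^{-1}D_h. \tag{3.2}$$

*III) Take $n$ as the field variables. Then $J$ is the Dirac restriction of the constant bracket $\mathrm{diag}(\eta,e^{-1})\,\partial$ to the graph of $h$:*
$$J=P+\mathcal B\,C^{-1}\mathcal B^*,\qquad \mathcal B=PD_h^*,\qquad C=e^{-1}\partial+D_hPD_h^*. \tag{3.3}$$
*Moreover, for a matrix differential operator $\mathcal F$ with $\mathcal F^{(0)}(y)=0$, it has the canonical form*
$$J=\eta\,\partial-\partial\circ\mathcal F\,e\,\partial^{-1}\mathcal F^*\circ\partial,\qquad S=\partial\,\mathcal F(1). \tag{3.4}$$

For an F-bracket, $\mathcal F$ is a matrix function $f(n)$. Then (3.4) expands to
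$$(\eta-fef^\top)\,\partial-f_x\,e\,f^\top+f_x\,e\,\partial^{-1}f_x^\top,$$
which is the canonical form of [1]. For $m=0$, the theorem is the Darboux theorem of [5–7].

Before the proof we introduce a notion that also makes sense for degenerate $e$. Fix $\eta$. For any constant symmetric $e$, put
$$E=\mathrm{diag}(\eta^{-1},e),\qquad V=(n,h),\qquad \Omega_V=D_V^*E\,\partial^{-1}D_V .$$
The form $\Omega_V$ is closed, being the pull-back of a constant form.

**Definition 2.** An *$e$-system* consists of densities $V$ satisfying (3.1), a form $\lambda\in\Lambda$, and commuting flows $S_1,\dots,S_m$ of degree $\ge1$. With $\Omega=\Omega_V+\omega_\lambda$, we require
$$D_VS_a=\partial F_a,\qquad F_a(y)=0,\qquad \Omega S_a=\delta H_a/\delta u \tag{3.5}$$
for some $F_a\in\mathcal A^{N+m}$. Two $e$-systems are *equivalent* if their pairs $(\Omega,S)$ are related by a Miura transformation.

We write $F=(F^n,F^h)$ for the matrix with columns $F_a$.

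**Lemma 5.** *By adding total derivatives to $V$, one can make $\lambda=0$ without changing $\Omega$ and $S$.*

*Proof.* Direct expansion gives
$$\Omega_{V+\partial\varphi}=\Omega_V-\omega_{\varphi^\top E\,\delta V}+\omega_{\frac12(\partial\varphi)^\top E\,\delta\varphi}. \tag{3.6}$$
After integration by parts, we may assume that $\lambda=\lambda_i\,\delta u^i$ and that it begins in degree $d$. Since $\partial n^{(0)}/\partial u$ is invertible, there is $\varphi=(\varphi^n,0)$ of degree $d$ with $\varphi^\top E\,\delta V^{(0)}=-\lambda^{(d)}$.

By (3.6), for the densities $V+\partial\varphi$ the new $\lambda$ begins in degree at least $d+1$. The iteration converges, and it preserves (3.1) and (3.5). ∎

**Lemma 6.** *(a) A $0$-system with $\lambda=0$, written in the variables $n$, is the same as a family of Hamiltonians $H_a$ that commute in the bracket $P$ and are normalized by (3.1).*

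*(b) For nondegenerate $e$, the form $\Omega$ of an $e$-system is the inverse of a unique bracket $(J,S)$ of the form (1.1). If $\lambda=0$, then (3.3) and (3.4) hold.*

*Proof.* Make $\lambda=0$ and use the variables $n$. Conditions (3.5) become
$$S=\partial F^n,\qquad D_hS=\partial F^h,\qquad F^n=\eta D_h^*Z,\qquad\text{where } Z=1-eF^h .$$
For $e=0$ they say that $S_a=P\,\delta H_a/\delta n$ and that these flows conserve every $H_b$. This proves (a).

Let $e$ be nondegenerate. Then $S=\mathcal BZ$ and
$$CZ=-\partial F^h+D_hS=0,\qquad Z(y)=1 .$$
Lemma 1(b) gives $C^{-1}=Z(e\,\partial^{-1}+\mathcal K)Z^\top$ with a skew-adjoint differential operator $\mathcal K$. Define $J$ by (3.3). Since $\mathcal B\circ Z=S+(\dots)\partial$, this operator has the form (1.1), with $g(y)=\eta$.

For a variation $v$, put $\rho=e\,\partial^{-1}D_hv$ and $\xi=\Omega v=\eta^{-1}\partial^{-1}v+D_h^*\rho$. Then
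$$P\xi=v+\mathcal B\rho,\qquad \mathcal B^*\xi=-D_hP\xi=-C\rho .$$
As $\rho$ is balanced, $C^{-1}\mathcal B^*\xi=-\rho$. Hence $J\Omega v=v$.

The form $\Omega$ is closed, so (2.3) gives the Jacobi identity. The flows $S_a=J\,\delta H_a/\delta n$ are Hamiltonian with compactly supported gradients, so they preserve $J$. Uniqueness follows from Lemma 2.

To obtain (3.4), solve $R=\frac12(\mathcal K+Re\,\partial R^*)e^{-1}$ by iteration in the degree. The operator $Re$ is skew-adjoint, and therefore
$$(1+R\partial)\,e\,\partial^{-1}(1+R\partial)^*=e\,\partial^{-1}+2Re-Re\,\partial R^*=e\,\partial^{-1}+\mathcal K .$$
It remains to put $\mathcal F=\eta D_h^*\circ Z\circ(1+R\partial)$. ∎

*Proof of Theorem 1.* Let $(\xi_I,\alpha_I)$, $I=1,\dots,N+m$, be the columns of $\Psi$ from Lemma 4. Choose densities vanishing at $y$ such that
$$\frac{\delta n^\nu}{\delta u}=\xi_\nu,\qquad \frac{\delta h_a}{\delta u}=-\sum_b(e^{-1})_{ab}\,\xi_{N+b}.$$
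They satisfy (3.1). We have $\partial^{-1}S^\top\xi_I=\alpha_I-\alpha_I(y)$, and so $J\xi_I=-Se\,\alpha_I(y)$. Thus the $\int n^\nu$ are Casimirs, and $H_a$ generates $S_a$.

Conversely, let $\xi$ be the gradient of a local Casimir. Then $\Xi=(\xi,\partial^{-1}S^\top\xi)$ solves $\mathcal L\Xi=0$, so $\Xi=\Psi\,\Xi(-\infty)$ has equal values at $\pm\infty$. Its second component is also balanced, so it vanishes at both ends. Hence $\xi$ is a constant combination of $\xi_1,\dots,\xi_N$. This proves I.

Define $\Omega$ by $\mathcal L^{-1}(v,0)=(\Omega v,\alpha)$. Since $\alpha$ is balanced, $\alpha=\partial^{-1}S^\top\Omega v$, and so $J\Omega=1$. By (2.3) and Lemma 3, $\Omega$ is closed.

By (2.2), the nonlocal part of $\Omega$ is $(D_V^*1)E\,\partial^{-1}(D_V^*1)^\top$. The form $\Omega_V$ has the same nonlocal part, because $D_V=(D_V^*1)^\top+\partial\circ(\dots)$. So $\Omega-\Omega_V$ is a closed local 2-form $\omega_\lambda$.

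The relations $S^\top\xi_I=\partial\alpha_I$ show that each $D_VS_a$ is a total derivative. Lemma 2 gives $\Omega S_a=\delta H_a/\delta u$. We have thus obtained an $e$-system, and Lemmas 5 and 6 give II and III. ∎

**Remark.** The equation $\mathcal L\Psi=0$ does not involve $y$. A change of the boundary value only multiplies $\Psi$ by a constant matrix on the right. So, as in the hydrodynamic case, the span of the $N+m$ densities is fixed modulo constants, while its division into Casimirs and Hamiltonians depends on the boundary condition.

## 4. Reciprocal transformations and the classification

On a common solution of the flows of an $e$-system, the 1-forms $h\,dx+F^h\,dt$ are closed. Given another symmetric matrix $\tilde e$, we keep $x$ and introduce new times by
$$d\tilde t=dt+\kappa\,(h\,dx+F^h\,dt),\qquad \kappa=\tfrac12(\tilde e-e). \tag{4.1}$$
Let $X_a$ be the derivation of $\mathcal A$ defined by $S_a$. Put $M=1+\kappa F^h$ and $r=M^{-1}\kappa h$. The new derivatives, densities and fluxes are
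$$\tilde\partial=\partial-r^aX_a,\qquad \tilde X_a=(M^{-1})^b_aX_b,\qquad \tilde V=V-Fr,\qquad \tilde F=FM^{-1}. \tag{4.2}$$

**Theorem 2.** *Fix an F-bracket with nondegenerate metric and $m$ structure flows. There are coordinates $q$ near $y$, with $q(y)=0$, and functions $k_1(q),\dots,k_m(q)$ vanishing to second order at $0$, for which the transformation (4.1) with $\tilde e=0$ gives a bijection between the following sets:*

*A) brackets $(J,S)$ with the given hydrodynamic limit, modulo Miura transformations;*

*B) families of Hamiltonians*
$$K_a=\int\big(k_a(q)+\text{terms of positive degree}\big),\qquad a=1,\dots,m,$$
*commuting in the constant bracket $P=\eta\,\partial$, modulo Miura transformations that preserve $P$.*

*For each nondegenerate $e$, every family $k_a$ with commuting integrals, vanishing to second order at $0$, comes from an F-bracket.*

To prove this, we encode an $e$-system in an object that refers to no choice of times.

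Let $\mathfrak C$ be the $\mathcal A$-module of triples $s=(X,\Theta,\lambda)$. Here $X$ is a continuous derivation of $\mathcal A$ that raises the degree by at least one; it need not commute with $\partial$. Further, $\lambda\in\Lambda$ and
$$\Theta=(\Theta^n,\Theta^h,\Theta^t,\Theta^x,\Theta^p)\in\mathcal A^{N+m+m+1+1}.$$
Put $\Theta^V=(\Theta^n,\Theta^h)$ and $\Theta^e=\Theta^t+\frac12e\,\Theta^h$. We call $(\Theta^x,\Theta^e)$ the **$e$-time components**. The quadratic form
$$\begin{aligned}\Theta\cdot\Theta&=(\Theta^n)^\top\eta^{-1}\Theta^n-2(\Theta^h)^\top\Theta^t-2\Theta^x\Theta^p\\&=(\Theta^V)^\top E\,\Theta^V-2(\Theta^h)^\top\Theta^e-2\Theta^x\Theta^p\end{aligned}$$
does not depend on $e$. Define
$$(s,s')=\Theta\cdot\Theta'+\iota_X\lambda'+\iota_{X'}\lambda,$$
$$[s,s']=\big([X,X'],\ X\Theta'-X'\Theta,\ \mathrm{Lie}_X\lambda'-\iota_{X'}\delta\lambda+\delta\Theta\cdot\Theta'\big).$$
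These are the operations of a standard transitive Courant algebroid [16]. Cartan's formulas give
$$\begin{aligned}&[s,s']+[s',s]=(0,0,\delta(s,s')),\qquad [s,fs']=f[s,s']+(Xf)s',\\&X(s',s'')=([s,s'],s'')+(s',[s,s'']),\\&[s,[s',s'']]=[[s,s'],s'']+[s',[s,s'']].\end{aligned} \tag{4.3}$$

A **substitution** is an invertible change of the variables $u^i_{(k)}$ that preserves the filtration by degree, as does its inverse, and is the identity in degree zero. Substitutions act on $\mathfrak C$ and preserve both operations. Those that commute with $\partial$ are the Miura transformations.

**Definition 3.** A *null module* is an isotropic submodule $\mathfrak D\subset\mathfrak C$ closed under the bracket. An *$e$-frame* is a basis $s_0,s_1,\dots,s_m$ of $\mathfrak D$ whose $e$-time components form the unit matrix. It is *regular* if $\Theta_0^V$ satisfies (3.1), $\Theta_a^V(y)=0$ for $a\ge1$, and $X_0$ is conjugate to $\partial$ by a substitution.

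An $e$-frame is unique. Its elements commute, since their brackets lie in $\mathfrak D$ and have zero time components.

**Lemma 7.** *The $e$-systems correspond bijectively to the null modules that have a regular $e$-frame with $X_0=\partial$.*

*Proof.* Given an $e$-system, put $s_0=(\partial,\Theta_0,\lambda)$ and $s_a=(X_a,\Theta_a,\lambda_a)$. Here $\Theta_0^V=V$, $\Theta_a^V=F_a$, and the time components are those of an $e$-frame. The third entry of $[s_0,s_a]$ is
$$\mathrm{Lie}_\partial\lambda_a-\iota_{X_a}\delta\lambda+F_a^\top E\,\delta V-\delta h_a. \tag{4.4}$$
Contracting with $v$ and integrating gives $\langle v,\Omega S_a-\delta H_a/\delta u\rangle=0$. So there is a unique $\lambda_a$ for which (4.4) vanishes. Determine $\Theta_0^p$ and $\Theta_a^p$ from $(s_0,s_0)=(s_0,s_a)=0$.

By (3.5), only the $p$-component of $[s_0,s_a]$ can be nonzero. It equals $-([s_0,s_a],s_0)$. This vanishes by (4.3), since $[s_0,s_0]=0$ and $(s_0,s_a)=0$. Thus $[s_0,s_a]=0$.

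Now (4.3) gives $\partial(s_a,s_b)=0$. Since $(s_a,s_b)(y)=0$, we get $(s_a,s_b)=0$.

Next, $c=[s_a,s_b]$ has zero first entry and satisfies $[s_0,c]=0$. Its second entry has positive degree and is killed by $\partial$, so it vanishes. Its third entry is then killed by $\mathrm{Lie}_\partial$, so $c=0$. By the first line of (4.3), the span of $s_0,\dots,s_m$ is a null module.

Conversely, take a regular frame with $X_0=\partial$. The equations $[s_0,s_a]=[s_a,s_b]=0$ say that the $X_a$ are commuting evolutionary flows and that (3.5) holds. ∎

**Lemma 8.** *If a null module has a regular $e$-frame, it has a regular $\tilde e$-frame. The two are related by (4.2).*

*Proof.* We may assume $X_0=\partial$. Since $\Theta^{\tilde e}=\Theta^e+\kappa\Theta^h$ and $M(y)=1$, the $\tilde e$-frame is
$$\tilde s_0=s_0-r^as_a,\qquad \tilde s_a=(M^{-1})^b_a\,s_b .$$
The function $r^{(0)}$ vanishes to second order at $y$, so the conditions at $y$ persist.

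Write $S_a=w_a(u)u_x+\dots$ and $W=1-r^{a(0)}w_a$. By induction,
$$\tilde\partial^ku=W^ku_{(k)}+(\text{terms of degree }k\text{ in lower derivatives})+(\text{terms of higher degree}).$$
Since $W(y)=1$, the map $u_{(k)}\mapsto\tilde\partial^ku$ is a substitution. It conjugates $\partial$ to $\tilde\partial$. ∎

It remains to compare the equivalence relations for different $e$.

Let $\mathfrak C_k$ consist of the triples whose entries have degrees at least $k+1$, $k$ and $k-1$, respectively. Then $\mathfrak C_0=\mathfrak C$ and $[\mathfrak C_k,\mathfrak C_l]\subset\mathfrak C_{k+l+1}$. By (4.3) and the Campbell–Hausdorff formula, the operators $\exp\mathrm{ad}\,c$, where $\mathrm{ad}\,c=[c,\cdot\,]$, form a group $\mathcal G$ of automorphisms of $\mathfrak C$.

Let $\mathcal G^e$ be the subgroup given by those $c$ with zero $e$-time components. Let $\Gamma^e\subset\mathcal G^e$ be the subgroup in which the first entry of $c$ is also zero. Both groups take $e$-frames to $e$-frames.

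**Lemma 9.** *Two $e$-systems have the same $\Omega$ and $S$ if and only if their null modules are related by $\Gamma^e$.*

*Proof.* Let $c=(0,\phi,\mu)$ have zero time components, and put $\varphi=\phi^V$. The flow of $\mathrm{ad}\,c$ fixes $\partial$ and the $X_a$. It changes $s_0$ by
$$\dot V=-\partial\varphi,\qquad \dot\lambda=-\iota_\partial\delta\mu+\delta\varphi^\top EV-\delta\phi^p. \tag{4.5}$$
Modulo $\delta\mathcal A+\mathrm{Lie}_\partial\Lambda$, we have $\dot\lambda=-\varphi^\top E\,\delta V$. So $\dot\Omega=0$ by (3.6).

Conversely, $(\Omega,S)$ determines the functionals $H_a$ by (3.5). It determines $\int n$ because (3.1) gives
$$(\Omega v)(+\infty)=\tfrac12\,\eta^{-1}\!\int D_nv .$$
So the densities of the two systems differ by total derivatives, and (4.5) lets us make them equal.

The two forms $\lambda$ then have the same $\omega_\lambda$, so they differ by $\delta\psi+\mathrm{Lie}_\partial\mu$ for some $\psi$ and $\mu$. This difference is produced by $c=(0,\phi,-\mu)$, where the only nonzero component of $\phi$ is $\phi^p=-\psi-\iota_\partial\mu$. The systems now coincide, and so do their modules. ∎

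*Proof of Theorem 2.* Consider the set of null modules with regular frames. By Lemma 8, it does not depend on $e$. By Lemmas 7 and 9, the equivalence classes of $e$-systems are the orbits on this set of the group generated by the substitutions and $\Gamma^e$.

Every element of $\mathcal G^e$ is the product of a substitution $\exp\mathrm{ad}(Y,0,0)$ and an element of $\Gamma^e$. So we may replace $\Gamma^e$ by $\mathcal G^e$ in this description.

We claim that $\mathcal G^e$ and $\mathcal G$ have the same orbits. Let $\mathfrak D$ be one of our modules, and let $c\in\mathfrak C_k$. Using the $e$-frame, write $c=c'+s$, where $s\in\mathfrak D\cap\mathfrak C_k$ and $c'$ has zero $e$-time components. The Campbell–Hausdorff formula gives
$$\exp\mathrm{ad}\,c=\exp\mathrm{ad}\,c'\ \exp\mathrm{ad}\,c_1\ \exp\mathrm{ad}\,s,\qquad c_1\in\mathfrak C_{k+1}.$$
The last factor preserves $\mathfrak D$, and the first lies in $\mathcal G^e$. Repeat the step with $c_1$. The resulting product converges in $\mathcal G^e$, which proves the claim.

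The group $\mathcal G$ does not depend on $e$. Therefore (4.2) gives a bijection between the classes of $e$-systems and the classes of $\tilde e$-systems.

For nondegenerate $e$, the classes of $e$-systems are the Miura classes of brackets, by Theorem 1 and Lemmas 2 and 6(b). For $\tilde e=0$, they are the classes of commuting families, by Lemmas 5 and 6(a).

Finally, consider the leading terms of a system, namely $V^{(0)}$ and the part of $S$ of degree one. They form a system by themselves, and for nondegenerate $e$ they carry the same information as the hydrodynamic limit. Formulas (4.2) transform them among themselves, and the inverse is obtained by exchanging $e$ and $\tilde e$. Taking $q=\tilde n^{(0)}$ and $k_a=\tilde h_a^{(0)}$ gives the bijection between A and B. Starting instead from the $0$-system of a given family $k_a$ gives the last statement. ∎

## 5. Local systems and nontrivial deformations

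If a local functional $H$ is conserved by the structure flows, then $u_T=J\,\delta H/\delta u$ is a local system.

**Theorem 3.** *The transformation of Theorem 2 carries each such system into a system $q_T=P\,\delta K/\delta q$, where $K$ commutes with $K_1,\dots,K_m$. Every $K$ commuting with $K_1,\dots,K_m$ is obtained in this way. Commuting Hamiltonians go to commuting Hamiltonians.*

*Proof.* Subtracting a constant and Casimir densities, we normalize the density of $H$ as $h$ is normalized in (3.1). The flow $Y=J\,\delta H/\delta u$ commutes with the $S_a$ and conserves $\int n$, the $H_a$ and $H$. It also satisfies $\Omega Y=\delta H/\delta u$. Adjoining the density of $H$ to $V$ and the flow $Y$ to $S$, we obtain an $(e\oplus0)$-system with the same $\Omega$.

Apply Lemma 8 with $\tilde e=0$. The last row and column of $\kappa$ vanish, so the change of times is the same as before. The result is a $0$-system with the Hamiltonians $K_1,\dots,K_m,K$.

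The argument is reversible, and several commuting Hamiltonians can be adjoined at once. ∎

For one structure flow, the commutativity condition in Theorem 2 is empty. This gives the following statement.

**Theorem 4.** *Let $m=1$.*

*I) A bracket with structure flow $S=u_x$ is Miura equivalent to its hydrodynamic limit.*

*II) Every F-bracket with one structure flow and nondegenerate metric is the limit of a family of pairwise inequivalent brackets, depending on infinitely many arbitrary functions of $N$ variables.*

*Proof.* I) Here $X_1=\partial$ and $F=V$. Formula (4.2) gives $\tilde X_1=M^{-1}\partial=\tilde\partial$. So the flow of the $0$-system is the translation, and $K=\frac12\int q^\top\eta^{-1}q$ whatever the dispersive terms of $J$ are. The same $K$ corresponds to the limit itself.

II) Choose linear coordinates $q$ with $\eta^{11}\ne0$, and take
$$K=\int\Big(k(q)+\sum_{j\ge1}c_j(q)\,(q^1_{(j)})^2\Big).$$
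Linearize the flow of $K$ at a constant field $q$. The result is a matrix operator with constant coefficients, whose trace is
$$\mathrm{tr}(\eta\,\mathrm{Hess}\,k)\,\partial+2\eta^{11}\sum_{j\ge1}(-1)^jc_j(q)\,\partial^{2j+1}.$$
A Miura transformation fixes the constant fields and conjugates this operator by one with constant coefficients. So all the functions $c_j$ are invariants, and Theorem 2 applies. ∎

Part I covers the fundamental brackets of [1] that have a nondegenerate limit. An example is the KdV bracket $J_2$ near $y\neq0$, whose tail is $-4u_x\partial^{-1}u_x$. Part II shows that Miura triviality fails, even for the MF-brackets, once the structure flow is allowed to deform.

**Simple example.** Take $m=1$ and the momentum density $k=\frac12q^\top\eta^{-1}q$. Pass from $e=0$ to $\tilde e=c\neq0$. Here $F=(q,k)$, and (4.2) is the stereographic projection
$$n=\frac{q}{1+ck/2},\qquad h=\frac{k}{1+ck/2},\qquad n^\top\eta^{-1}n+c\,h^2=2h .$$
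Hence
$$h=\frac1c\Big(1-\sqrt{1-c\,n^\top\eta^{-1}n}\Big).$$
We recover the MF-bracket of curvature $c$, together with the momentum density found by Pavlov and written explicitly in [1]. All dispersive deformations of this bracket with one structure flow are obtained by adding arbitrary terms of positive degree to $k$.
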